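\documentclass[preprint,aps,pra]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title{Quantum particle in a white-noise potential on a line:\\
exact density of states under spectral constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The density of states in a one-dimensional white-noise potential is found
exactly when either the number or the concentration of bound states is
prescribed. Both results follow from a solution of the ensemble weighted by
$\exp\mathrm{Tr}f(H)$, where $f$ is any function of bounded variation that
is constant at low energies and zero at high energies. We obtain its free
energy, with an error bounded uniformly in the length of the sample, and its
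density of states. For a step function $f$ the solution reduces to the Airy
equation with one simple pole for each step. This gives the joint large
deviations of the numbers of levels below any finite set of energies, and a
closed formula for their covariance. Halperin's density of states is the case
$f=0$. The results hold at all energies and for any strength of disorder.
\end{abstract}
\maketitle

A particle in a Gaussian white-noise potential is the simplest continuous
model of a disordered system. It describes band tails in semiconductors and
localization in thin wires \cite{LGP}, as well as the stability of a pinned
elastic line \cite{FLRT}. Its Hamiltonian is also the Lax operator of the
Korteweg--de Vries (KdV) equation in a state of statistical equilibrium
\cite{KMV}.

The average density of states (DOS) was found by Frisch and Lloyd
\cite{FRISCH} and expressed through Airy functions by Halperin
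\cite{HALPERIN}; Fukushima and Nakao gave a proof \cite{FN}. Fyodorov and
Le Doussal have recently extended this solution to many channels
\cite{FYODOROV}. The number of levels below one given energy is a renewal
process, a fact used by McKean \cite{MCKEAN} and Texier \cite{TEXIER} to
study individual levels. Two close energies have been treated at weak
disorder, starting with Berezinskii \cite{BEREZINSKII}. Dumaz and Labb\'e
established the local Poisson statistics \cite{DL}, and Reznikova proved a
central limit theorem for the level number in related models
\cite{REZNIKOVA}. Vorov and Vagov \cite{VV} (see also Shalaev
\cite{SHALAEV}) proposed to average in the spectral variables of KdV. They
asked for the DOS at a fixed number, or a fixed concentration, of bound
states, and in both cases arrived at the shape
$|E|^{1/2}\exp(-\frac43|E|^{3/2})$.

However, a constraint on the number of bound states couples the energy $E$ to
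the threshold energy $0$, whereas the exact solutions just listed treat one
energy at a time. To our knowledge even the covariance of the level numbers
at two arbitrary energies has not been calculated. The derivation in
Ref.~\cite{VV} assumes a potential that decays at infinity, and we shall see
that its result does not hold for white noise. Here we solve the counting
problem for any number of energies, and with it both problems of
Ref.~\cite{VV}.

Our method is to construct a positive eigenmeasure of the transfer operator
for many energies. Three ideas are borrowed. The nonlinear equation below,
and the rule that the DOS is a derivative of its solution, are continuum
counterparts of Spohn's thermodynamics of the Toda chain \cite{SPOHN}, proved
by Guionnet and Memin \cite{GM}; related equations were proposed for the KdV
soliton gas \cite{BDE}. The eigenmeasure is a gamma process, as suggested by
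the Dirichlet spectral weights of random Jacobi matrices \cite{NTT}. To
verify it we use variables of the kind introduced by Sklyanin for the Gaudin
model \cite{SKLYANIN}.

We consider
\begin{equation}
H_L=-\frac{d^2}{dx^2}+\xi(x),\qquad
\langle\xi(x)\xi(x')\rangle=2\delta(x-x'),
\end{equation}
on $[0,L]$ with Dirichlet conditions. Here $\xi=b'$, and $b/\sqrt2$ is a
standard Brownian motion. The operator $-\frac12d^2/dx^2+U$ with the weight
$\exp(-a^3\int U^2)$ of Ref.~\cite{VV} takes this form when lengths are
measured in $a$ and energies in $1/(2a^2)$. Let $\cN_L(E)$ be the number of
levels not above $E$. By Sturm's theorem it is the number of nodes in
$(0,L]$ of the solution that vanishes at $x=0$ \cite{FN}. Halperin's result
is $\cN_L(E)/L\to N(E)$, where
\begin{equation}
N(E)=\frac1{\pi|\psi_0(E)|^2},\qquad
\psi_0(z)=\sqrt\pi\,e^{-i\pi/4}[\mathrm{Bi}(-z)+i\,\mathrm{Ai}(-z)].
\end{equation}

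Let $\mu$ be a real measure with compact support and finite total variation
$\|\mu\|$, and put $f(\lambda)=\mu([\lambda,\infty))$. The \emph{ensemble
$f$} is white noise with the additional weight
$e^{\mathrm{Tr}f(H_L)}/Z_L(f)$, where
\begin{equation}
Z_L(f)=\langle e^{\mathrm{Tr}f(H_L)}\rangle
=\Big\langle\exp\int\cN_L(E)\,\mu(dE)\Big\rangle .
\end{equation}
Define $\|\chi\|_N^2=\int N\chi^2d\lambda$ and
\[
\cE(\varphi,\chi)=\frac1{4\pi^2}\iint
\frac{[\varphi(\lambda)-\varphi(\lambda')][\chi(\lambda)-\chi(\lambda')]}
{(\lambda-\lambda')^2}\,d\lambda\,d\lambda' .
\]
Let $\cH$ be the real Hilbert space with squared norm
$\cE(\chi,\chi)+\|\chi\|_N^2$. The ensemble is governed by the equation
\begin{equation}
\label{TBA}
\cE(\varphi,\chi)=\int N(e^{f-\varphi}-1)\chi\,d\lambda
\qquad\text{for all }\chi\in\cH .
\end{equation}
We shall prove the following statements.

(i) Equation (\ref{TBA}) has exactly one bounded solution $\varphi\in\cH$,
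and this solution is continuous. Put
\begin{equation}
w=Ne^{-\varphi},\qquad n=e^fw,\qquad \gamma=-w\,d(e^f),\qquad
\Lambda(f)=\int\gamma(d\lambda).
\end{equation}
Then for every $L>0$
\begin{equation}
\label{MAIN}
|\log Z_L(f)-L\Lambda(f)|\le2\|\mu\| .
\end{equation}

(ii) Put $\cA(\theta,\chi)=\cE(\theta,\chi)+\int n\theta\chi$, and let
$\theta\in\cH$ solve the linear equation
$\cA(\theta,\chi)=\int(n-N)(N'/N)\chi$ for all $\chi\in\cH$. The DOS per unit
length in the ensemble $f$ is
\begin{equation}
\label{DOS}
\eta_f=n\,(N'/N-\theta).
\end{equation}
That is, $\cN_L(E)/L\to\int_{-\infty}^E\eta_f$ in the mean, and any fixed
deviation has a probability exponentially small in $L$. Moreover,
$\frac d{dt}\Lambda(f+th)=\int h\eta_{f+th}$ for every $h$ of the same class
as $f$.

(iii) Let $\mu=\sum_{j=1}^rs_j\delta_{E_j}$ with distinct $E_j$. Denote by
$\psi(z;\gamma,p)$ the solution in the upper half-plane of
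\begin{equation}
\label{ODE}
\psi''+\Big(z+p-\sum_{j=1}^r\frac{\gamma_j}{z-E_j}\Big)\psi=0,\qquad
\psi=z^{-1/4}e^{\frac{2i}3z^{3/2}+ipz^{1/2}}[1+O(|z|^{-1/2})].
\end{equation}
For real $p$ the conditions
\begin{equation}
\label{QUANT}
\pi\gamma_j|\psi(E_j;\gamma,p)|^2=e^{f(E_j-0)}-e^{f(E_j+0)},
\qquad j=1,\dots,r,
\end{equation}
have exactly one real solution $\gamma(p)$ for which $\psi$ has no zeros in
$\im z\ge0$, and
\begin{equation}
\label{STEP}
\Lambda(f)=\sum_j\gamma_j(0),\qquad
\eta_f(E)=\frac{e^{f(E)}}\pi\,
\frac d{dp}|\psi(E;\gamma(p),p)|^{-2}\Big|_{p=0}.
\end{equation}
For unweighted white noise the vector $(\cN_L(E_j)/L)_j$ obeys a large
deviation principle whose rate is the Legendre transform of
$\Lambda(s_1,\dots,s_r)$.

(iv) For unweighted white noise the variables
$[\cN_L(E_j)-LN(E_j)]/\sqrt L$ converge, with all moments, to centered
Gaussian variables with covariance $K(E_j,E_k)+K(E_k,E_j)$, where
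\begin{equation}
\label{COV}
K(E,E')=-\frac{N(E')}\pi\int_0^\infty
\im\bigg[\frac{\psi_0(E+it)^2}{\psi_0(E)^2}\,\frac1{t-i(E-E')}\bigg]dt .
\end{equation}

These statements will be applied to the two formulations of Ref.~\cite{VV},
which we understand as conditioned white noise in the limit $L\to\infty$.

{\bf A.} The number of bound states is prescribed: $\cN_L(0)=k$, with
$k\ge1$ fixed.

{\bf B.} Their concentration is prescribed: $\cN_L(0)=\lfloor cL\rfloor$,
with any $c>0$.

\noindent The answers are Eqs.~(\ref{A}) and (\ref{B}) below.

We begin with Eq.~(\ref{TBA}). For the proof we allow $\mu$ to have a density
$O(\lambda^{-2})$ outside a bounded interval. Since $N\sim\sqrt\lambda/\pi$
at $+\infty$ and $N$ decays rapidly at $-\infty$, both $\|f\|_N$ and
$\int N\,d|\mu|$ remain finite. Consider the convex functional
\[
\tfrac12\cE(\varphi,\varphi)+\int N(e^{f-\varphi}-1-f+\varphi)\,d\lambda .
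\]
It does not increase when $\varphi$ is truncated at $\pm\|f\|_\infty$. On the
set $|\varphi|\le\|f\|_\infty$ its second term is comparable to
$\|f-\varphi\|_N^2$, so there it is continuous and coercive. Hence it has a
global minimizer in this set. Variation in bounded directions, which are
dense in $\cH$, gives (\ref{TBA}).

Write $\varphi[p,f]$ for a bounded solution with $N$ replaced by
$N_p=N(\cdot+p)$. This replacement does not change the bounded elements of
$\cH$. By the Airy asymptotics, $\sup_{|p|\le1}N'(\lambda+p)^2/N(\lambda)$ is
integrable. Thus $(N_p-N)/(pN)$ is bounded in $\|\cdot\|_N$ for $|p|\le1$ and
tends to $N'/N$ as $p\to0$. Let $\tilde f=f+\delta f$ and
$\tilde\varphi=\varphi[p,\tilde f]=\varphi+\delta\varphi$. Subtracting the
two equations gives
\begin{equation}
\label{DIFF}
\cE(\delta\varphi,\chi)+\int N\omega\,\delta\varphi\,\chi
=\int N\omega\,\delta f\,\chi+\int(N_p-N)(e^{\tilde f-\tilde\varphi}-1)\chi,
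\end{equation}
where $\omega$ lies between $e^{f-\varphi}$ and
$e^{\tilde f-\tilde\varphi}$. The choice $\chi=\delta\varphi$ yields
\begin{equation}
\label{STAB}
\|\delta\varphi\|_{\cH}\le C(\|\delta f\|_N+|p|),
\end{equation}
with $C$ depending only on the uniform bounds of the functions involved. In
particular, the bounded solution is unique.

Next we turn (\ref{TBA}) into a Riccati equation in the energy. The function
$\psi_0\propto\mathrm{Ai}(e^{-i\pi/3}z)$ has no zeros in $\im z\ge0$. Its
logarithmic derivative $G_0$ satisfies $G_0'+G_0^2+z=0$, grows as $i\sqrt z$,
and has imaginary part $\pi N$ on the real axis. For $\im z>0$ put
\[
G=G_0+G_1,\qquad G_1(z)=\int\frac{n(\lambda)-N(\lambda)}{\lambda-z}\,d\lambda,
\]
and set $G(\bar z)=\overline{G(z)}$. The integral converges because
$\int(n-N)^2/N<\infty$. Cauchy's formula for $G_0$ shows that for nonreal
$z,z'$
\begin{equation}
\label{HERG}
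G(z)-G(z')=\int\Big(\frac1{\lambda-z}-\frac1{\lambda-z'}\Big)n\,d\lambda .
\end{equation}
Take $\chi=1/(\lambda-z)$ in (\ref{TBA}). For this function the principal
value of $\int[\chi(\lambda)-\chi(\lambda')](\lambda-\lambda')^{-2}d\lambda'$
is $-i\pi/(\lambda-z)^2$, so
\[
G_1(z)=\frac1{2\pi i}\int\frac{\varphi(\lambda)\,d\lambda}{(\lambda-z)^2}
=\tfrac12\Phi'(z),\qquad |G_1(z)|\le\frac{\|f\|_\infty}{2\im z}.
\]
Here $\Phi$ is analytic and $\re\Phi$ is the bounded harmonic extension of
$\varphi$. As the Cauchy transform of a locally bounded function, $G_1$ has
boundary values in $L^2_{\rm loc}$. Hence $\varphi'=2\re G_1\in L^2_{\rm loc}$,
$\varphi$ is continuous, and $w'=-2w\re G$. It follows that
$n'+2n\re G=-\gamma$ in the sense of distributions.

Since $\im G=\pi n$ on the real axis, the function
$X=G'+G^2+z-\int\gamma(d\lambda)/(z-\lambda)$ has a real distributional
boundary value. By reflection it is entire. It is bounded by a power of
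$1+|z|$ times $1+|\im z|^{-2}$, so it is a polynomial (apply the maximum
principle to $(z^2-R^2)^2X$ on $|z|\le R$). Along the imaginary axis
$X=G_1'+2G_0G_1+G_1^2+O(1/z)\to0$. Therefore
\begin{equation}
\label{RIC}
G'(z)+G(z)^2+z=\int\frac{\gamma(d\lambda)}{z-\lambda}.
\end{equation}

We also need continuity in $f$. Suppose that $f_l\to f$ almost everywhere,
with common bounds on the total variations and on the $O(\lambda^{-2})$ tails
of the measures. Then $\|f_l-f\|_N\to0$, and (\ref{STAB}) gives
$\varphi_l\to\varphi$ in $\cH$ and $\int(n_l-n)^2/N\to0$. Boundedness of the
Hilbert transform gives $\varphi_l'\to\varphi'$ in $L^2_{\rm loc}$, so
$w_l\to w$ locally uniformly. The measures $d(e^{f_l})$ converge vaguely, and
the tails of $\gamma_l$ are uniformly $O(|\lambda|^{-3/2})$. Thus
$\Lambda(f_l)\to\Lambda(f)$. The solutions $\theta_l$ in (ii) are bounded in
$\cH$, and each weak limit solves the equation for $\theta$. Hence also
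$\int h\eta_{f_l}\to\int h\eta_f$ whenever $\|h\|_N<\infty$, with the uniform
bound $C\|h\|_N$.

We now connect $\Lambda$ with the random operator. For $\im z\ge0$ and
$\im m>0$, solve $-y''+\xi y=zy$ with $y(0)=1$, $y'(0)=-m$, and put
$m(x)=-y'/y$. Since $(|y|^2\im m)'=|y|^2\im z$, the solution never vanishes
and $\im m(x)>0$. We have
\begin{equation}
\label{SDE}
dm=(z+m^2)\,dx-db,\qquad
\Theta_L(z,m):=-\arg y(L)=\int_0^L\im m(x)\,dx .
\end{equation}
The phase $\Theta_L$ is continuous in all its arguments and has three further
properties.

First, $y=y_1-my_2$, where $y_1,y_2$ are the standard fundamental solutions.
Since $y(L)\ne0$ throughout $\im m>0$, the phase varies by at most $\pi$ over
this half-plane. Its derivatives of order $q$ in $m$ are bounded by
$C_q(\im m)^{-q}$.

Second, for real $z=E$ the phase $\Theta_L(E,i)$ increases with $L$ and
crosses multiples of $\pi$ exactly at the nodes of $y_2$. Thus
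$\cN_L(E)=\lfloor\Theta_L(E,i)/\pi\rfloor$.

Third, for $z$ in a compact set,
\begin{equation}
\label{DOM}
0\le\Theta_L\le C(1+LQ),\qquad Q=1+\max_{[0,L]}|b| .
\end{equation}
Indeed, $y$ and $v=(y'-by)/Q$ obey $y'=by+Qv$ and $v'=-(z+b^2)y/Q-bv$, with
coefficients $O(Q)$. On an interval whose length is a small constant divided
by $Q$, the solution starting from $(y,v)=(1,-i)$ satisfies $|y-1|<1$. By the
first property, any other phase gains at most $3\pi/2$ there. This proves
(\ref{DOM}), whose right side has all exponential moments.

Fix distinct points $z_1,\dots,z_r$ with $\im z_j>0$ and real numbers $s_j$.
Take the measure
\begin{equation}
\label{LOR}
\mu(d\lambda)=\frac1\pi\sum_{j=1}^rs_j\im\frac1{\lambda-z_j}\,d\lambda ,
\end{equation}
for which $\gamma=n\mu$. Write $z_{r+j}=\bar z_j$ and $m_{r+j}=\bar m_j$. The
$r$ processes (\ref{SDE}) are driven by the same noise. Their generator and
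the weight we attach to them are
\[
\cL=\sum_{j=1}^{2r}(z_j+m_j^2)\partial_{m_j}
+\Big(\sum_{j=1}^{2r}\partial_{m_j}\Big)^2,\qquad
V=\frac1\pi\sum_{j=1}^rs_j\im m_j .
\]
Let $\Gamma$ be the gamma process with intensity $n$. This is the random
measure whose masses on disjoint intervals $I$ are independent gamma
variables of shape $\int_In$ and scale one. Let $\nu$ be the joint law of
\begin{equation}
m_j=G(z_j)+\int\frac{\Gamma(d\lambda)-n\,d\lambda}{\lambda-z_j}.
\end{equation}
The integrals converge in mean square and have all moments. By (\ref{HERG}),
$\im m_j=\int\im(\lambda-z_j)^{-1}\Gamma(d\lambda)$. For $j\le r$ this exceeds
a positive multiple of $\Gamma(I)$, whose shape can be made arbitrarily
large. Hence $1/\im m_j$ has all moments too. The central fact is that $\nu$
is an eigenmeasure:
\begin{equation}
\label{EIG}
\int(\cL+V)F\,d\nu=\Lambda(f)\int F\,d\nu .
\end{equation}

To prove it, take a Fourier mode $F=\exp(-\sum_{j\le2r}t_jm_j)$, where
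$t_{r+j}=-\bar t_j$. The function $g(\lambda)=\sum_jt_j/(\lambda-z_j)$ is
purely imaginary on the real axis, and
\[
\int F\,d\nu=\exp\Big\{-\sum_jt_jG(z_j)-\int[\log(1+g)-g]\,n\,d\lambda\Big\}.
\]
This formula also holds for nearby complex $t_j$ and can be differentiated.
Put $u=(1+g)^{-1}-1$ and $[Y]=\int YF\,d\nu/\int F\,d\nu$. Then
\begin{equation}
\label{MOM}
[m_j]=G(z_j)+\int\frac{un\,d\lambda}{\lambda-z_j},\quad
[m_j^2]-[m_j]^2=\int\frac{n\,d\lambda}{(1+g)^2(\lambda-z_j)^2},\quad
[V]=\int(1+u)\,d\gamma .
\end{equation}
By continuity we may assume that all $t_j\ne0$ and that the $2r$ zeros
$\zeta_k$ of $1+g$ are simple. They are nonreal, and
\[
u(\lambda)=\sum_k\frac{a_k}{\lambda-\zeta_k},\qquad a_k=\frac1{g'(\zeta_k)},
\qquad u(z_j)=-1 .
\]
With (\ref{HERG}), the first formula in (\ref{MOM}) becomes
$[m_j]=\sum_ka_kG(\zeta_k)/(\zeta_k-z_j)$. Since $g(\zeta_k)=-1$ for every
$k$,
\[
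\sum_j\frac{t_j}{(\zeta_k-z_j)(\zeta_l-z_j)}=-\frac{\delta_{kl}}{a_k}.
\]
We obtain three identities, the last by comparing the coefficients of
$\lambda^{-2}$ in $u$:
\begin{align*}
-\sum_jt_j[m_j]^2&=\sum_ka_kG(\zeta_k)^2,\\
-\sum_jt_j\big([m_j^2]-[m_j]^2\big)&=-\int nu'\,d\lambda=\sum_ka_kG'(\zeta_k),\\
-\sum_jt_jz_j+\Big(\sum_jt_j\Big)^2&=\sum_ka_k\zeta_k .
\end{align*}
The left sides add up to $[\cL F/F]$. By (\ref{RIC}) the right sides add up
to $-\int u\,d\gamma$. Adding $[V]$ leaves $\int d\gamma=\Lambda$, which is
(\ref{EIG}).

Fourier superposition extends (\ref{EIG}) to smooth $F$ with compact support.
It then extends to every smooth $F$ on the product of half-planes whose
derivatives of order $0,1,2$ grow at most as powers of $|m_j|$ and
$1/\im m_j$. To see this, cut $F$ off where $|m_j|>1/\epsilon$ or
$\im m_j<\epsilon$. The cutoff costs a fixed power of $1/\epsilon$, while the
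measure of that region decreases faster than any power of $\epsilon$.

By the first and third properties of the phase, the function
\[
W_L(m_1,\dots,m_r)=\Big\langle\exp\frac1\pi\sum_{j=1}^r
s_j\Theta_L(z_j,m_j)\Big\rangle
\]
belongs to this class, locally uniformly in $L$, and its derivatives are
continuous in $L$. The Markov property and It\^o's formula give
$\partial_LW_L=(\cL+V)W_L$ with $W_0=1$. Thus (\ref{EIG}) implies the exact
identity $\int W_L\,d\nu=e^{L\Lambda}$. The first property of the phase now
gives
\begin{equation}
\label{WI}
|\log W_L(i,\dots,i)-L\Lambda(f)|\le\sum_j|s_j| .
\end{equation}

Given any $\mu$ with compact support, cover the support by disjoint intervals
of length $1/l$. Let $s_j$ be their masses and $E_j$ their centers, and use
(\ref{LOR}) with $z_j=E_j+i/l$. As $l\to\infty$ we have
$\Lambda(f_l)\to\Lambda(f)$. By continuity of the phase and (\ref{DOM}),
$W_L(i,\dots,i)$ tends to
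$\langle\exp\pi^{-1}\int\Theta_L(E,i)\mu(dE)\rangle$. Replacing
$\Theta_L/\pi$ by its integer part changes the exponent by at most $\|\mu\|$.
Together with (\ref{WI}), this proves (i).

To obtain the DOS, first let $f$ and $h$ be smooth, with compactly supported
derivatives. By (\ref{STAB}), the difference quotients of $\varphi[p,f]$ are
bounded in $\cH$. By (\ref{DIFF}), they converge weakly to the unique
solution of the linearized equation. In particular
$\partial_p\varphi=\theta$ at $p=0$, so that
\begin{equation}
\label{DP}
\eta_f=\partial_p\big(N_pe^{f-\varphi[p,f]}\big)\big|_{p=0};
\end{equation}
this step does not need smoothness of $f$. Let a dot denote the derivative in
the direction $h$. Using $\varphi(\cdot+p)=\varphi[p,f(\cdot+p)]$, we also
find that $\varphi'\in\cH$ and
\[
\cA(\dot\varphi,\chi)=\int nh\chi,\qquad
\cA(\varphi'-\theta,\chi)=\int nf'\chi .
\]
Symmetry of $\cA$ gives $\int nf'\dot\varphi=\int nh(\varphi'-\theta)$. Since
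$\Lambda=-\int nf'$ and $n'=n(N'/N+f'-\varphi')$,
\[
\dot\Lambda=\int n'h-\int nf'(h-\dot\varphi)
=\int hn\,(N'/N-\theta)=\int h\eta_f .
\]
The integrated form $\Lambda(f+h)-\Lambda(f)=\int_0^1dt\int h\eta_{f+th}$
passes to general $f,h$ by mollification and the continuity proved above.
Finally, let $h$ be the indicator of $(-\infty,E]$. By (\ref{MAIN}), the
logarithm of the average of $e^{t\cN_L(E)}$ in the ensemble $f$ is
$L[\Lambda(f+th)-\Lambda(f)]+O(1)$. The exponential Chebyshev inequality with
small $t$ of either sign proves (ii).

For a step function $f$, the measure $\gamma$ consists of atoms $\gamma_j$ at
the points $E_j$. By the Liouville--Green theorem \cite{OLVER},
Eq.~(\ref{ODE}) defines a unique solution, and every solution that decays
along $\arg z=\pi/3$ is proportional to it. It is entire in $(\gamma,p)$. Its
asymptotic form holds in a sector larger than the upper half-plane, locally
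uniformly in complex $(\gamma,p)$, and may therefore be differentiated. The
exponents at $E_j$ are $0$ and $1$, so $\psi$ is continuous there and
$\psi'-\gamma_j\psi(E_j)\log(z-E_j)$ has a limit. For real parameters the
current $J=\im(\bar\psi\psi')$ is thus piecewise constant on the real axis,
with
\begin{equation}
\label{CUR}
J(+\infty)=1,\qquad J(E_j-0)-J(E_j+0)=\pi\gamma_j|\psi(E_j)|^2 .
\end{equation}

Apply (\ref{RIC}) with $N_p$ in place of $N$, which replaces the term $z$ by
$z+p$. It shows that $\psi_0(z+p)e^{\Phi(z)/2}$ is a decaying solution of the
differential equation in (\ref{ODE}). It has no zeros, its squared modulus on
the real axis is $1/(\pi w)$, and its current is $e^f$. Hence it equals
$\psi$ up to a constant phase, $n=e^f/(\pi|\psi|^2)$, and (\ref{QUANT})
holds. By the weak differentiability above, $G(z)$ and $G'(z)$ are
differentiable in $p$. So are the $\gamma_j$, by (\ref{RIC}) evaluated at $r$
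distinct points. Now (\ref{DP}) gives (\ref{STEP}).

Conversely, take any real solution of (\ref{QUANT}) for which $\psi$ has no
zeros. Then $J=e^f$ by (\ref{CUR}). The harmonic function
$\varphi=2\log|\psi(z)/\psi_0(z+p)|$ is $O(|z|^{-1/2})$, its gradient is
$O(|z|^{-3/2})$, and its outward normal derivative on the real axis is
$2\pi N_p(e^{f-\varphi}-1)$. For two such solutions Green's identity gives
\[
\iint|\nabla(\varphi-\tilde\varphi)|^2
=2\pi\int N_pe^f(\varphi-\tilde\varphi)
(e^{-\varphi}-e^{-\tilde\varphi})\,d\lambda\le0,
\]
so they coincide. Since $\Lambda(s_1,\dots,s_r)$ is finite and differentiable
everywhere, the G\"artner--Ellis theorem gives the large deviation principle.
This proves (iii).

For small $s_j$ and $p=0$ we have $\gamma_j=O(|s|)$, because
$|\varphi|\le\|f\|_\infty$. By the implicit function theorem applied to
(\ref{QUANT}), $\gamma_j$ is analytic in $s$ and equals $s_jN(E_j)+O(|s|^2)$.
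To first order, (\ref{RIC}) reads
$(\psi_0^2G_1)'=\psi_0^2\sum_k\gamma_k/(z-E_k)$. Integrating from $E$ to
$E+i\infty$ and taking the imaginary part, we get for $E\ne E_1,\dots,E_r$
\[
n(E)=N(E)+\sum_ks_kK(E,E_k)+O(|s|^2).
\]
The error is locally uniform in $E$, since $n=e^f/(\pi|\psi|^2)$. From
(\ref{COV}), $K(E+0,E)=K(E,E)-N(E)/2$. Therefore
\[
\Lambda=\sum_j(e^{s_j}-1)\,n(E_j+0)
=\sum_js_jN(E_j)+\sum_{j,k}s_js_kK(E_j,E_k)+O(|s|^3).
\]
For $s_j=t_j/\sqrt L$ the error in (\ref{MAIN}) tends to zero. The moment
generating functions converge, and (iv) follows.

The formulations {\bf A} and {\bf B} involve a single step of height $s$ at
$E=0$, so that $\gamma_1=\Lambda$. Let $\psi(z;\Lambda,p)$ be the solution
(\ref{ODE}) of
\begin{equation}
\label{ONE}
\psi''+(z+p-\Lambda/z)\psi=0 .
\end{equation}
Define
\begin{equation}
\label{RHO}
D(\Lambda,p)=1+\pi\Lambda|\psi(0;\Lambda,p)|^2,\qquad
\rho(E;\Lambda)=\frac1\pi\,(D_\Lambda\partial_p-D_p\partial_\Lambda)
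\,|\psi(E;\Lambda,p)|^{-2}\Big|_{p=0},
\end{equation}
where subscripts denote partial derivatives. From now on $D$ and its
derivatives are taken at $p=0$. Condition (\ref{QUANT}) reads $D=e^s$.
Differentiating it gives $D_\Lambda\Lambda'(s)=D$, so $D_\Lambda\ne0$. By
(ii) and (\ref{STEP}), the concentration of bound states and the DOS in this
weighted ensemble are
\begin{equation}
\label{GRAND}
c=\Lambda'(s)=D/D_\Lambda,\qquad \eta_f=e^f\rho/D_\Lambda .
\end{equation}
Equations of the type (\ref{ONE}) are known from the Fourier transform of the
Fokker--Planck problem at one energy \cite{FLRT}. What is new here is that
their solution away from the pole gives the DOS at all other energies.

To pass from weights to sharp constraints we use the nodes $x_1<x_2<\dots$ of
the zero-energy solution, with $x_0=0$. By the strong Markov property, the
pieces of noise between successive nodes are independent and identically
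distributed. Denote their lengths by $\tau_i$. Within one piece, $m=-y'/y$
runs from $-\infty$ to $+\infty$ with generator $\partial_m^2+m^2\partial_m$.
Its transition density is $e^{(m'^3-m^3)/6}$ times the heat kernel of
\[
-\partial_m^2+m^4/4+m=(-\partial_m-m^2/2)(\partial_m-m^2/2).
\]
Let $\Omega$ be the normalized ground state of this oscillator. Its energy
$\lambda_0$ is positive because $e^{m^3/6}$ is not normalizable. For a
potential of quartic growth, the heat kernel divided by
$e^{-\lambda_0t}\Omega(m)\Omega(m')$ tends to $1$ as $t\to\infty$, uniformly
in $m,m'$ (intrinsic ultracontractivity \cite{DAVIES}).

Fix $R>0$ and apply this factorization between the distances $R$ and $t-R$
from a node. The process is then restarted from the quasistationary density,
proportional to $e^{m^3/6}\Omega$. From that density its lifetime is
exponential and, given that it exceeds $R$, independent of the final stretch
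of length $R$. Consequently, for some $\kappa>0$,
\begin{equation}
\label{TAU}
P(\tau\in dt)=[\kappa+o(1)]\,e^{-\lambda_0t}dt\qquad(t\to\infty).
\end{equation}
Moreover, given $\tau=t$, the joint law of the noise on the first and last
stretches of length $R$ converges in total variation to a fixed product law.

Put $\ell(\beta)=\langle e^{-\beta\tau}\rangle$. Summing over the number of
nodes, we have
\[
\int_0^\infty e^{-\beta L}Z_L\,dL=\sum_{k\ge0}[e^s\ell(\beta)]^k
\int_0^\infty e^{-\beta t}P(\tau>t)\,dt .
\]
The right side is finite exactly when $e^s\ell(\beta)<1$. By (\ref{MAIN}),
the left side is finite exactly when $\beta>\Lambda$. Monotone convergence
then gives $\ell(\Lambda)=e^{-s}=1/D$. By (\ref{TAU}), $\Lambda(s)$ ranges
over $(-\lambda_0,\infty)$, and $-\lambda_0$ is the largest real zero of $D$,
with $D_\Lambda=1/\kappa$ there.

The probability law $\tilde P(d\tau)=e^{s-\Lambda\tau}P(d\tau)$ has mean
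$D_\Lambda/D=1/c$. This mean decreases strictly with $\Lambda$. It diverges
at $-\lambda_0$, and it tends to zero as $\Lambda\to\infty$ because
arbitrarily short intervals contain a bound state with positive probability.
Thus each $c>0$ corresponds to exactly one $\Lambda>-\lambda_0$.

We treat the case {\bf B} first, since {\bf A} will be its dilute limit. For
$k=\lfloor cL\rfloor$,
\begin{equation}
\label{LLT}
e^{sk-\Lambda L}P(\cN_L(0)=k)=\int_{x_k\le L}
e^{-\Lambda(L-x_k)}P(\tau>L-x_k)\prod_{i=1}^k\tilde P(d\tau_i).
\end{equation}
The law $\tilde P$ is nonlattice and has an exponential tail, and
$|k/c-L|\le1/c$. By the local limit theorem \cite{STONE}, the event
$L-1<x_k\le L$ has $\tilde P$ probability at least a constant times
$L^{-1/2}$. By (\ref{LLT}) and (\ref{MAIN}), the same lower bound holds for
the event $\cN_L(0)=k$ in the weighted ensemble. The exponential estimates of
(ii) therefore survive conditioning on this event. The weight is constant on
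it, so the conditioned ensemble is exactly {\bf B}. Its DOS per unit length
is
\begin{equation}
\label{B}
\text{Case {\bf B}:}\qquad
\eta(E)=\begin{cases}c\,\rho(E;\Lambda),&E<0,\\
c\,\rho(E;\Lambda)/D,&E>0,\end{cases}
\end{equation}
where $\Lambda>-\lambda_0$ is the unique root of $D/D_\Lambda=c$.

We turn to the case {\bf A}. Fix $T>2R$. Call a node $x_i\le L$ isolated if
it is farther than $T$ from the other nodes and from both ends of the sample.
For such a node let $\varepsilon_i$ be the lowest Dirichlet level on
$I_i=[x_i-R,x_i+R]$. Let $k'$ be the number of nodes that are not isolated,
and put $\delta=(\pi/2R)^2$. For $E<-\delta$ we claim that
\begin{equation}
\label{IMS}
\#\{i:\varepsilon_i\le E\}\le\cN_L(E)\le
\#\{i:\varepsilon_i\le E+\delta\}+k' .
\end{equation}
The lower bound is Dirichlet bracketing. For the upper bound, restrict trial
functions $y$ to vanish at the $k'$ other nodes. Put
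$\chi_i=\cos[\pi(x-x_i)/2R]$ on $I_i$ and zero elsewhere, and
$\chi_0=(1-\sum_i\chi_i^2)^{1/2}$. The quadratic form $q$ of $H_L$ satisfies
\[
q(y)\ge q(\chi_0y)+\sum_iq(\chi_iy)-\delta\|y\|^2 .
\]
The form is nonnegative on functions that vanish at all nodes. Hence
$q(\chi_0y)\ge0$, and each $I_i$ has at most one negative level. Require
$\chi_iy$ to be orthogonal to the ground state of $I_i$ whenever
$\varepsilon_i\le E+\delta$. Then $q(y)>E\|y\|^2$ for $y\ne0$, and the
min-max principle gives (\ref{IMS}).

Both constraints {\bf A} and {\bf B} involve only the lengths $\tau_i$. Given
these lengths, the statement after (\ref{TAU}) shows that any fixed number of
the $\varepsilon_i$ are independent, with a common distribution function
$F_R$, up to an error that vanishes as $T\to\infty$. The function $F_R$ is
the same in both ensembles, so we can identify it from {\bf B}.

The integrand of (\ref{LLT}) is bounded. Thus in {\bf B} the lengths have a
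density $O(\sqrt L)$ relative to $\tilde P^{\otimes k}$. By Hoeffding's
inequality, the fraction of lengths not exceeding $T$ tends to
$\tilde P(\tau\le T)\le e^{s+\lambda_0T}$, which vanishes as $c\to0$.

In the same limit $\rho(\cdot\,;\Lambda)\to\rho(\cdot\,;-\lambda_0)$ in
$L^1(-\infty,0)$. In view of the uniform asymptotics in (\ref{ODE}), it is
enough to check that $\psi(E;-\lambda_0,0)\ne0$ for $E\le0$. At $E=0$ this
follows from $D=0$. Just above a zero with $E<0$ we would have
$\im(\bar\psi\psi')<0$, whereas (\ref{HERG}) makes this quantity positive in
the upper half-plane for all $\Lambda>-\lambda_0$. Since
$\int_{-\infty}^0\rho=1$ for $\Lambda>-\lambda_0$ by (\ref{GRAND}), the limit
is a probability density. Now average (\ref{IMS}) in the ensemble {\bf B} and
divide by $cL$. Letting $L\to\infty$, then $c\to0$, then $T\to\infty$, we get
\begin{equation}
\label{FR}
F_R(E)\le\int_{-\infty}^E\rho(\lambda;-\lambda_0)\,d\lambda\le F_R(E+\delta).
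\end{equation}

For fixed $k$, Eq.~(\ref{TAU}) shows that $P(\cN_L(0)=k)$ is of order
$L^ke^{-\lambda_0L}$. Configurations in which one of the $k+1$ pieces of
$[0,L]$ is not longer than $T$ contribute only $O(L^{k-1}e^{-\lambda_0L})$.
So all nodes are isolated with probability tending to one. Use (\ref{IMS})
and (\ref{FR}), and let $L$, $T$ and $R$ tend to infinity in this order. The
$k$ bound-state energies, as an unordered set, converge in law to $k$
\emph{independent} variables with density $\rho(E;-\lambda_0)$. In
particular, the total DOS converges weakly to
\begin{equation}
\label{A}
\text{Case {\bf A}:}\qquad \eta_{\rm tot}(E)=k\,\rho(E;-\lambda_0),\qquad E<0 .
\end{equation}

Let us compare these results with earlier ones. At $\Lambda=0$ we have $D=1$,
$D_p=0$ and $c=N(0)$, and (\ref{B}) reduces to Halperin's $N'(E)$. At any
other concentration the constraint also changes the DOS at positive energies,
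and $\eta(-0)=D\,\eta(+0)$. For every $\Lambda\ge-\lambda_0$,
Eqs.~(\ref{ODE}) and (\ref{RHO}) give
\begin{equation}
\rho(E;\Lambda)\sim\frac{2D_\Lambda}\pi\,|E|\,e^{-\frac43|E|^{3/2}}
\qquad(E\to-\infty).
\end{equation}
In our units the formulas of Ref.~\cite{VV} amount to
$\rho=2|E|^{1/2}e^{-\frac43|E|^{3/2}}$ in both cases. Their exponent is
confirmed, and so is the absence of level repulsion in the case {\bf A}.
Their prefactor is not that of white noise at any number or concentration of
bound states.

To summarize, we have determined the free energy and the DOS of white noise
under a general spectral weight. The solution gives the DOS at a prescribed
number and at a prescribed concentration of bound states. It also gives the
joint large deviations and the covariance of the level numbers at arbitrary
energies.

In conclusion we note that the proof treats weights that vary in a bounded
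range of energies. Weights growing as a power of the energy would correspond
to the higher KdV integrals and to smoother random potentials. They are not
covered here, and neither is the problem with several channels.

\end{document}
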